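\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Well-posedness and sharp rates for the energy cascade]{Well-posedness and sharp rates for the energy cascade of the acoustic 3-wave kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

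\begin{document}

\begin{abstract}
Soffer and Tran showed that radial solutions of the acoustic 3-wave kinetic equation send all their energy to infinite wavenumber. We determine when this cascade starts and how fast it proceeds, for arbitrary data of finite energy. The onset time is located within a factor $5/4$ by one moment of the data, and it vanishes exactly when that moment is infinite. From then on the energy at infinity is continuous and strictly increasing, and the remaining energy obeys explicit upper and lower bounds. This holds whether or not the energy at infinity interacts with the finite modes. In the interacting case, which is the continuous extension of the equation to $[0,\infty]$, we prove a weighted $L^1$ contraction principle. It gives global uniqueness of measure solutions through the blow-up time. In that case we also find the long time asymptotics: for Schwartz data the remaining energy is asymptotic to a positive multiple of $t^{-4}$.
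\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weak turbulence theory describes a large system of weakly interacting waves by a kinetic equation for the wave density $f(t,p)\ge0$; see the books \cite{Naz,ZLF}. For sound waves in $\mathbb R^3$ this is the 3-wave equation
\begin{equation}\label{wke}
\partial_tf=\iint_{\mathbb R^6}\big[R_{p,p_1,p_2}-R_{p_1,p,p_2}-R_{p_2,p,p_1}\big]\,dp_1\,dp_2,\qquad f(0)=f_0,
\end{equation}
where, with $f_j=f(t,p_j)$,
\[
R_{p,p_1,p_2}=|p||p_1||p_2|\,\delta(p-p_1-p_2)\,\delta(|p|-|p_1|-|p_2|)\,(f_1f_2-ff_1-ff_2).
\]
Its best known solution is the stationary Kolmogorov--Zakharov (KZ) spectrum $|p|^{-9/2}$, which carries a constant flux of energy toward large wavenumbers. Time-dependent solutions of related isotropic models were explored numerically in \cite{Con,CN}.

The rigorous study of the time-dependent cascade for \eqref{wke} is due to Soffer and Tran \cite{ST}. They consider radial solutions whose energy is a measure of total mass $E$ on the extended half line $[0,\infty]$. They prove that at least one global weak solution exists, and that the energy $G(t)$ at $|p|=\infty$ is nondecreasing, is not eventually constant, and tends to $E$. They also prove that
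\begin{equation}\label{STrate}
G(t)\ge C_1-C_2\,t^{-1/2}\qquad\text{for large }t.
\end{equation}
The constant $C_1$ is not identified with $E$, so \eqref{STrate} is not a rate for the convergence $G(t)\to E$. Three questions remain. \emph{Is the solution unique? When does the cascade begin? How fast is it completed?}

Walton and Tran \cite{WT1,WT2} compared the decay $t^{-1/2}$ with numerical simulations. Staffilani and Tran \cite{StT1} proved immediate or finite time cascade for mixed 3- and 4-wave equations with superlinear dispersion, under power-law lower bounds on the tail of the data. In \cite{StT2} they found a family of entropies and constructed global $L^1_{\rm loc}$ solutions which relax to zero, for the two-dimensional acoustic weight and for regularized weights. That existence theory excludes \eqref{wke} and does not address uniqueness. Global well-posedness is known for a discretized equation \cite{TW} and for capillary waves with viscosity \cite{NT}, and global analytic solutions exist for regularized kernels \cite{HST}. Local theories for water wave kinetic equations are developed in \cite{DIP,Wang}. We know of no earlier uniqueness theorem for \eqref{wke} that reaches beyond the loss of energy, and of no earlier sharp estimate of the onset time or of the rate.

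In this paper we address the three questions for all radial data of finite energy. The data may be singular measures, and they may have infinite mass.

\section{Related models, description of the results, and outline of the proof}

\subsection{Comparison with coagulation models}
As observed in \cite{ST}, the loss of energy in \eqref{wke} is the analogue of gelation in coagulation equations \cite{EMP}. Two further comparisons matter here.

\begin{itemize}
\item[\bf(R1)] After gelation one must say whether the gel absorbs finite clusters. It does so in Flory's model and does not in Smoluchowski's; see \cite{FL,NZ}. The same choice arises for \eqref{wke}. The weak formulation of \cite{ST} is posed on $[0,\infty]$, but it does not specify the value of the collision kernel when one wavenumber is infinite. Extending the kernel by continuity gives a Flory type equation, whose solutions we call \emph{active}. Extending it by zero gives the usual weak formulation on $(0,\infty)$, whose solutions we call \emph{inert}. We treat both.

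\item[\bf(R2)] Uniqueness after gelation is known for the multiplicative kernel and some related models, which can be solved by generating functions \cite{NZ}. The nonlinear fragmentation terms in \eqref{wke} prevent such a solution. They also carry energy from high wavenumbers back to low ones, and this backscatter limits the speed of the cascade.
\end{itemize}

\subsection{Description of the main results}
Let $\cE(t)=E-G(t)$ be the energy at finite wavenumbers, and let $m_0=\int_0^\infty x^4f_0(x)\,dx$, where $x=|p|$.

\begin{itemize}
\item[(i)] The cascade starts at a time $T_*$ with $1/(10m_0)\le T_*\le1/(8m_0)$. Up to $T_*$ all solutions, active or inert, coincide. Afterwards $G$ increases with neither jumps nor pauses.
\item[(ii)] Active solutions are unique for all time and depend continuously on the data.
\item[(iii)] The energy $\cE(t)$ never vanishes, and its decay is governed by the data near $p=0$. Some typical cases are the following.
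\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
data of finite energy & active & inert\\ \hline
finite mass & $o(t^{-1})$ & $O(t^{-1/2})$\\
$f_0\sim cx^{a-4}$ at $0$, with $0<a<3$ & $\sim c't^{-a}$ & $\asymp t^{-a/(1+a)}$\\
Schwartz & $\sim c't^{-4}$ & $O(t^{-3/4})$
\end{tabular}
\end{center}
We do not prove uniqueness of \emph{inert} solutions after $T_*$, and we do not know whether the exponent $3/4$ in the table is sharp. We consider only the acoustic kernel, which is the setting of the main theorem of \cite{ST}.

\subsection{An outline of the proof}
The energy above a wavenumber $x$ damps the mode $x$ at a rate proportional to $x$. For active solutions we rewrite the equation so that this damping is the linear term $-8Exf$, with $E$ constant. The adjoint of the linearized equation then satisfies a maximum principle for $x\psi(x)$, where $\psi$ is the test function. By duality we get a contraction in $L^1(dp/|p|)$. It requires no bound at high wavenumbers, so it survives the blow-up. The rates come from test functions that move with the damping. The exponential $e^{-\lambda x}$ gives a lower bound, and $\min\{1,(\lambda x)^{-3}\}$ gives an upper bound.

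Several tools are borrowed. The extended half line, and the concave test functions behind Lemma~\ref{lem:mono}, are from \cite{ST}, which builds on \cite{EV,KV,Lu}. The use of the total energy as a constant coefficient, and of $1-e^{-\lambda x}$ along characteristics, follows the theory of the multiplicative kernel \cite{MP,NZ}. Truncated second moments were used for coagulation in \cite{Nor}. The bound $f\le\Theta/x$ proved below is of the same type as the entropy bounds on $x^2f$ in \cite{StT2}.

\section{Weak formulation and statement of the main results}

\subsection{The weak formulation on the extended half line}
For radial $f$, let $\mu=x^3f\,dx$ be the energy measure and $n=x^2f\,dx$ the mass measure. For a function $\psi$ with $\psi(0)=0$ and for $0<y\le x$, put
\begin{equation}\label{H}
H_\psi(x,y)=(x+y)^2\psi(x+y)+(x-y)^2\psi(x-y)-2(x^2+y^2)\psi(x)-4xy\,\psi(y),
\end{equation}
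and extend $H_\psi$ symmetrically. By \cite[Proposition 6]{ST}, after a constant rescaling of time, \eqref{wke} reads
\[
\frac d{dt}\int\psi\,dn=\iint H_\psi(x,y)\,n(dx)\,n(dy).
\]
This reduction is the only result of \cite{ST} that we use.

Let $\cT$ be the space of $\phi\in C^1([0,\infty))$ that are constant for large $x$. It is dense in $C([0,\infty])$. For $\phi\in\cT$ put $K_\phi(x,y)=H_{x\phi}(x,y)/(xy)$. By Lemma~\ref{lem:bdd} below, $K_\phi$ extends continuously to $[0,\infty]^2$, with
\begin{equation}\label{Kbdry}
K_\phi(0,\cdot)=0,\qquad K_\phi(\infty,y)=4y\,(\phi(\infty)-\phi(y)),\qquad K_\phi(\infty,\infty)=0.
\end{equation}

\begin{definition}\label{def:sol}
Let $\vartheta\in\{0,1\}$, $\Omega_0=[0,\infty)^2$ and $\Omega_1=[0,\infty]^2$. A \emph{weak solution} is a weak$^*$ continuous family $(\mu_t)_{t\ge0}$ of finite nonnegative measures on $[0,\infty]$ such that, for all $\phi\in\cT$ and $t\ge0$,
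\begin{equation}\label{weak}
\int\phi\,d\mu_t=\int\phi\,d\mu_0+\int_0^t\iint_{\Omega_\vartheta}K_\phi\,d\mu_s\,d\mu_s\,ds.
\end{equation}
It is \emph{active} if $\vartheta=1$ and \emph{inert} if $\vartheta=0$.
\end{definition}

Our test class is smaller than that of \cite{ST}, and is chosen so that $K_\phi$ is bounded. This only enlarges the set of solutions to which our uniqueness statements and estimates apply.

We write $n_t=x^{-1}\mu_t$ on $(0,\infty)$, $\la n_t,\psi\ra=\int_{(0,\infty)}\psi\,dn_t$, and
\begin{gather*}
E=\mu_0((0,\infty]),\qquad \cE(t)=\mu_t((0,\infty)),\qquad G(t)=\mu_t(\{\infty\}),\\
m(t)=\la n_t,x^2\ra,\qquad D(t)=\cE(t)+\vartheta G(t),\qquad A(t)=\int_0^tD(s)\,ds.
\end{gather*}
We will see that $\cE+G=E$. Thus $A(t)=Et$ for active solutions, and $A(t)=\int_0^t\cE$ for inert ones. Finally, let $\pi_\lambda(x)=\min\{1,(\lambda x)^{-3}\}$, with $\pi_0=1$, and
\[
\cL(\lambda)=\int_{(0,\infty)}e^{-\lambda x}\,d\mu_0,\qquad \Pi(\lambda)=\int_{(0,\infty)}\pi_\lambda\,d\mu_0.
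\]

\subsection{Main results}

\begin{theorem}[Onset and rate of the cascade]\label{thm:cascade}
Let $\vartheta\in\{0,1\}$, and let $\mu_0$ be a finite nonnegative measure on $(0,\infty)$ with $E>0$. A weak solution exists, and every weak solution has the following properties.
\begin{itemize}
\item[(i)] The function $G$ is continuous. There is $T_*\in[0,\infty)$ such that $G=0$ on $[0,T_*]$ and $G$ is strictly increasing on $[T_*,\infty)$. The time $T_*$ and the solution on $[0,T_*]$ depend only on $\mu_0$, and not on $\vartheta$.
\item[(ii)] For $0\le t\le T_*$,
\[
\frac1{10\,m(t)}\le T_*-t\le\frac1{8\,m(t)}.
\]
In particular, $T_*=0$ if and only if $m(0)=\infty$.
\item[(iii)] If $\vartheta=0$, then $m(t)=\infty$ for all $t\ge T_*$. If $\vartheta=1$, then $m$ is locally bounded on $(T_*,\infty)$, and there $G(t)=E\exp(-8\int_t^\infty m)$.
\item[(iv)] For all $t\ge0$,
\begin{equation}\label{twosided}
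\cL\big(8A(t)\big)\le E-G(t)\le2\,\Pi\big(\tfrac23A(t)\big).
\end{equation}
In particular, $G(t)<E$ for all $t$, and $\mu_t\to E\delta_\infty$ in total variation.
\end{itemize}
\end{theorem}

\begin{theorem}[Global well-posedness]\label{thm:wp}
For every finite nonnegative measure $\mu_0$ on $[0,\infty]$ there is exactly one active solution. It depends continuously on $\mu_0$ in the weak$^*$ topology, locally uniformly in time. Moreover:
\begin{itemize}
\item[(i)] If $\mu^1,\mu^2$ are active solutions with the same $E$, then
\[
t\longmapsto\int_{(0,\infty)}x^{-2}\,d|\mu^1_t-\mu^2_t|\in[0,\infty]\quad\text{is nonincreasing.}
\]
\item[(ii)] If $\mu_0\le\Theta x^2dx$ on $(0,\infty)$, that is, $f_0\le\Theta/x$, then the same holds for every $\mu_t$.
\end{itemize}
\end{theorem}

\begin{theorem}[Long time asymptotics]\label{thm:asym}
Let $\mu_0$ be as in Theorem~\ref{thm:cascade}, and let $\mu_t$ be the active solution. As $t\to\infty$ the following hold.
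\begin{itemize}
\item[(i)] $\cE(t)=\cL(8Et)+o(\Pi(t))$.
\item[(ii)] If $f_0\le\Theta/x$ for some $\Theta$, then
\[
\cE(t)=\cL(8Et)+\frac{12\,\kappa+o(1)}{(8Et)^4},\qquad \kappa=\int_0^\infty\!\!\int_0^\infty x^4f(s,x)^2\,dx\,ds\in(0,\infty).
\]
If $f_0$ is also continuous at $0$, then $(8Et)^4\cE(t)\to6f_0(0)+12\kappa$.
\item[(iii)] The exponent $3$ in the definition of $\Pi$ is optimal. For every positive function $\omega(t)\to0$ there is $\mu_0$ supported in $[1,2]$ with $\limsup t^3\cE(t)/\omega(t)=\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:rates}
Let $\mu_0$ be as in Theorem~\ref{thm:cascade}.
\begin{itemize}
\item[(i)] Suppose $\mu_0((0,r])\sim cr^a$ as $r\to0$, with $c>0$ and $0<a<3$. Then $\cE(t)\sim c\,\Gamma(a+1)(8Et)^{-a}$ for the active solution, and $\cE(t)\asymp t^{-a/(1+a)}$ for every inert solution.
\item[(ii)] Suppose $\int x^{-b}d\mu_0<\infty$, with $0<b\le3$. Then $\cE(t)=o(t^{-b})$ for the active solution, and $\cE(t)=O(t^{-b/(1+b)})$ for every inert solution.
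\end{itemize}
\end{corollary}

\begin{remark}
A KZ tail $f\asymp x^{-9/2}$ has $m=\infty$. Hence the active solution can have such a tail at no time other than $T_*$.
\end{remark}

\section{Properties of the collision operator and special test functions}

Throughout, $\zeta\in C^1([0,\infty))$ satisfies $0\le\zeta\le1$, $|\zeta'|\le2$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. We set $\zeta_R=\zeta(\cdot/R)$. We use two rearrangements of \eqref{H}. For $y\le x$,
\begin{equation}\label{H2}
\begin{split}
H_\psi={}&(x-y)^2\big[\psi(x+y)+\psi(x-y)-2\psi(x)\big]\\
&+4xy\big[\psi(x+y)-\psi(x)-\psi(y)\big].
\end{split}
\end{equation}
For all $x,y$ we have $H_\psi=B_\psi-4xy\,(\psi(x)+\psi(y))$, where
\begin{equation}\label{B}
B_\psi(x,y)=(x+y)^2\psi(x+y)+(x-y)^2\psi(|x-y|)-2(x-y)^2\psi(x\vee y).
\end{equation}
Note that $H_\psi=0$ for $\psi(x)=x$.

\subsection{Boundedness of the kernels}
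Let $\cV$ be the space of Lipschitz functions $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\|\psi\|_*:=\|\psi\|_\infty+\|x\psi'\|_\infty<\infty$.

\begin{lemma}\label{lem:bdd}
For $\psi\in\cV$ we have $|H_\psi|\le12xy\|\psi\|_*$ and $|B_\psi|\le20xy\|\psi\|_*$. For $\phi\in\cT$, the kernel $K_\phi$ extends continuously to $[0,\infty]^2$ and satisfies \eqref{Kbdry}.
\end{lemma}

\begin{proof}
The first bracket in \eqref{H2} is at most $2y\|x\psi'\|_\infty/(x-y)$ in modulus, and the second is at most $3\|\psi\|_\infty$. This gives the two bounds.

Since $K_1=0$, we may assume that $\psi=x\phi$ is supported in some $[0,R]$. Divide \eqref{H2} by $xy$. The first term vanishes unless $x-y\le R$. It therefore tends to $0$ uniformly as $x\to\infty$, and also as $y\to0$, because $\psi'$ is uniformly continuous. The second term is $O(y)$, and it equals $-4\psi(y)$ for $x\ge R$.
\end{proof}

\begin{lemma}\label{lem:ext}
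For any weak solution, $\mu_t(\{0\})$ is constant and $\cE+G=E$. For $\psi\in\cV$, the function $t\mapsto\la n_t,\psi\ra$ is Lipschitz, and its derivative is almost everywhere
\begin{equation}\label{Q}
\begin{split}
\cQ_t(\psi)&=\iint H_\psi\,dn_t\,dn_t-8\vartheta G(t)\la n_t,x\psi\ra\\
&=\iint B_\psi\,dn_t\,dn_t-8D(t)\la n_t,x\psi\ra.
\end{split}
\end{equation}
Suppose that $\psi(t)\in\cV$ is bounded for $\|\cdot\|_*$, that $|\psi(t,x)-\psi(t',x)|\le Cx|t-t'|$, and that $\psi$ has a right derivative $\partial_t\psi$. Then $\la n_t,\psi(t)\ra$ is Lipschitz, with derivative $\la n_t,\partial_t\psi\ra+\cQ_t(\psi(t))$ almost everywhere.
\end{lemma}

\begin{proof}
The choice $\phi=1$ shows that the total mass of $\mu_t$ is constant. For $\phi=\zeta_r$, Lemma~\ref{lem:bdd} gives $|K_\phi|\le Cr$. Letting $r\to0$, we see that $\mu_t(\{0\})$ is constant.

For $\psi\in C^1_c((0,\infty))$, formula \eqref{Q} is \eqref{weak} with $\phi=\psi/x$, by \eqref{Kbdry}. Truncation and mollification show that every $\psi\in\cV$ is a pointwise limit of such functions $\psi_k$, with $\|\psi_k\|_*\le C$ and $|\psi_k|\le Cx$. Dominated convergence then gives \eqref{Q} for $\psi$.

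In the time-dependent case, the increment from $t$ to $t+h$ is
\[
\la n_t,\psi(t+h)-\psi(t)\ra+\int_t^{t+h}\cQ_u(\psi(t+h))\,du=O(h).
\]
Divide by $h$ and let $h\downarrow0$. The first term converges for each $t$. The second converges in $L^1(dt)$ to $\cQ_t(\psi(t))$, because $\cQ_u(\psi(t))$ is bounded and is continuous in $t$ for each $u$.
\end{proof}

By \eqref{Kbdry}, an atom at the origin plays no role, and we discard it from now on.

\subsection{Special test functions}
Let $w_\lambda(x)=1-e^{-\lambda x}$.

\begin{lemma}\label{lem:test}
Let $0<y\le x$ and $R,\lambda>0$.
\begin{itemize}
\item[(a)] If $\psi=x\wedge R$, then $-5x^2y\le H_\psi\le-4Rxy\,\one_{y\ge R}$.
\item[(b)] If $\psi=(x\wedge R)^2$, then $H_\psi\le10\,\psi(x)\psi(y)$.
\item[(c)] If $\psi=w_\lambda$, then $-5xy\,\psi(x)\psi(y)\le H_\psi\le-4xy\,\psi(x)\psi(y)$.
\item[(d)] If $\psi=x^2e^{-\lambda x}$, then $B_\psi\ge0$ and
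\[
H_\psi\ge-32xy\,[\psi(x)w_\lambda(y)+\psi(y)w_\lambda(x)].
\]
\item[(e)] If $\psi=x\pi_\lambda$, then $H_\psi\le-2xy\,(\psi(x)+\psi(y))\,\one_{y\ge1/\lambda}$.
\item[(f)] If $\psi=xe^{-\lambda x}$, then $k_\lambda:=B_\psi/(xy)$ satisfies $0\le k_\lambda\le Cx\pi_\lambda(x)$ and
\begin{equation}\label{k}
k_\lambda(x,y)=\frac{(x-y)^3e^{-\lambda(x-y)}}{xy}\,\one_{y>x/2}+O\big(xe^{-\lambda x/4}\big),
\end{equation}
with absolute constants.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both brackets in \eqref{H2} lie in $[-y,0]$, and the second equals $-R$ when $y\ge R$.

(b) If $x\ge R$, both brackets are nonpositive. If $x<R$, then
\[
H_\psi\le H_{x^2}=2y^2(x-y)^2+8x^2y^2\le10x^2y^2.
\]

(c) Put $z=x-y$. The two brackets equal $-e^{-\lambda z}\psi(y)^2$ and $-\psi(x)\psi(y)$. Since $\psi(y)\le\lambda y$ and $\lambda ze^{-\lambda z}\le\psi(z)\le\psi(x)$, we have $z^2e^{-\lambda z}\psi(y)\le xy\,\psi(x)$.

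(d) We have
\[
e^{\lambda x}B_\psi=(x+y)^4e^{-\lambda y}+(x-y)^4e^{\lambda y}-2x^2(x-y)^2.
\]
The first two terms sum to at least $2(x+y)^2(x-y)^2$, so $B_\psi\ge0$. This also gives the bound on $H_\psi$ when $\lambda y\ge1$, since then $w_\lambda(x)\ge w_\lambda(y)\ge1/2$. When $\lambda y\le1$, we use $e^{\pm\lambda y}\ge1\pm\lambda y$ and $H_{x^2}\ge0$ to get
\[
e^{\lambda x}B_\psi\ge4xy(x^2+y^2)-16\lambda x^3y^2.
\]
Hence $H_\psi\ge-16xy\,\lambda y\,\psi(x)-4xy\,\psi(y)w_\lambda(x-y)$. It remains to note that $\lambda y\le2w_\lambda(y)$.

(e) Put $r=1/\lambda$. If $x<r$, then $\psi$ equals the identity at $x,y,x-y$ and lies below it at $x+y$, so $H_\psi\le0$. Let $x\ge r$. We have $z^2\psi(z)\le r^3$ for all $z$, with equality at $z=x$. So \eqref{H} gives $H_\psi\le-4xy\,\psi(y)$. Finally, $\psi(y)\ge\psi(x)$ when $y\ge r$.

(f) Positivity follows from (d), since $xe^{-\lambda x}=\int_\lambda^\infty x^2e^{-\ell x}d\ell$. With $\chi(z)=z^3e^{-\lambda z}$,
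\[
B_\psi=\chi(x+y)+\chi(x-y)-2\chi(x)+(4xy-2y^2)\,xe^{-\lambda x}.
\]
If $y\le x/2$, we use $|\chi''|\le Cxe^{-\lambda x/4}$ on $[x/2,3x/2]$. If $y>x/2$, every term except $\chi(x-y)$ is $O(x^3e^{-\lambda x})$. This proves \eqref{k}. The upper bound follows from $\chi(x-y)\le C\min\{x^3,\lambda^{-3}\}$.
\end{proof}

\section{Well-posedness and energy cascade}

\subsection{Monotonicity of the energy}

\begin{lemma}\label{lem:mono}
For any weak solution, $\cE$ and $\la n_t,x\wedge R\ra$ are nonincreasing, and $\cE$ is right continuous. For $R>0$ and $s\le t$,
\begin{equation}\label{tail}
\int_0^\infty\mu_u([R,\infty))^2\,du\le\frac E{4R},\qquad G(t)-G(s)\ge8\vartheta\int_s^tG\,m\,du.
\end{equation}
The second inequality is an equality if $\int_s^tm<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:test}(a),
\[
\cQ_u(x\wedge R)\le-4R\,\mu_u([R,\infty))^2-8\vartheta G\,\la n_u,x(x\wedge R)\ra.
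\]
Integrating in time, and then letting $R\to\infty$, gives the monotonicity and \eqref{tail}. As a supremum of continuous functions, $\cE$ is lower semicontinuous. Being nonincreasing, it is right continuous. Finally, $H_{x\wedge R}\to0$ pointwise and $|H_{x\wedge R}|\le5xy(x+y)$. If $\int_s^tm<\infty$, dominated convergence gives equality.
\end{proof}

\subsection{Existence of weak solutions}

\begin{proposition}\label{prop:exist}
For $\vartheta\in\{0,1\}$ and every finite nonnegative $\mu_0$ on $[0,\infty]$, there is a weak solution. If $\mu_0\le\Theta x^2dx$ on $(0,\infty)$, it can be chosen so that every $\mu_t$ obeys the same bound.
\end{proposition}

\begin{proof}
{\bf Step 1: A finite system.} For $k\in\mathbb N$ let $J=k^2$ and $x_j=j/k$. We look for
\[
\mu^k_t=\sum_{j=1}^Jx_jn_j(t)\,\delta_{x_j}+G^k(t)\,\delta_\infty.
\]
Initially $x_jn_j=\mu_0((x_{j-1},x_j])$ and $G^k=\mu_0((k,\infty])$. Put $n_j=0$ for $j>J$ and $D^k=\sum_jx_jn_j+\vartheta G^k$. We solve, for $1\le j\le J$,
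\begin{align*}
\dot n_j&=x_j^2\sum_{i<j}n_in_{j-i}+2x_j^2\sum_in_in_{i+j}-n_j\Big(8D^kx_j+4\sum_{i<j}(x_j-x_i)^2n_i\Big),\\
\dot G^k&=8\vartheta G^k\sum_jx_j^2n_j+\sum_{i+j>J}(x_i+x_j)^3n_in_j.
\end{align*}
This system preserves nonnegativity. Let $\cQ^k$ be \eqref{Q} for $\mu^k$. By \eqref{B},
\[
\frac d{dt}\sum_j\psi(x_j)n_j=\cQ^k_t(\psi)-\sum_{i+j>J}(x_i+x_j)^2\psi(x_i+x_j)\,n_in_j.
\]
The choice $\psi=x$ shows that the total mass of $\mu^k_t$ is constant, so the solution is global. It also follows that $\mu^k$ satisfies \eqref{weak} for every $\phi\in\cT$ that is constant on $[k,\infty)$. The choice $\psi=x\wedge R$ shows that $\mu^k$ satisfies the first bound in \eqref{tail}.

{\bf Step 2: The limit.} Each $K_\phi$ is bounded and $\cT$ is dense. By the Arzel\`a--Ascoli theorem, a subsequence of $\mu^k$ converges weakly$^*$, locally uniformly in time. If $\vartheta=1$, the limit satisfies \eqref{weak} because $K_\phi$ is continuous. If $\vartheta=0$, we replace $K_\phi\one_{\Omega_0}$ by the continuous function $K_\phi\,\zeta_R(x)\zeta_R(y)$. By \eqref{tail}, the error in \eqref{weak} is $O(R^{-1/2})$ uniformly in $k$. For the limit measure the error tends to $0$ by dominated convergence. Hence \eqref{weak} holds in this case too.

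{\bf Step 3: The upper bound.} Let $U(t)=\max_jn_j/x_j$, so that $U(0)\le\Theta/k$. Suppose that the maximum is attained at $x=x_j$. Since $D^k\ge\sum_ix_in_i$, we have $\dot n_j\le U\sum_ig(x_i)n_i$, where
\[
g(y)=x^2(x-y)_++2x^2(x+y)-8x^2y-4x(x-y)_+^2.
\]
This equals $-x(x^2-xy+4y^2)$ for $y<x$, and $2x^2(x-3y)$ for $y\ge x$. Thus $g\le0$ and $U$ is nonincreasing. The bound $x_jn_j\le\Theta x_j^2/k$ passes to the limit.
\end{proof}

\subsection{The contraction principle}

\begin{proposition}\label{prop:contr}
Let $\mu^1,\mu^2$ be active solutions on $[0,T]$ with the same $E$, and let $\nu_t=n^1_t-n^2_t$. Then
\[
\int x^{-1}d|\nu_T|\le\int x^{-1}d|\nu_0|.
\]
\end{proposition}

\begin{proof}
Let $\sigma_t=n^1_t+n^2_t$. Then $\int y\,d\sigma_t\le2E$ and $\int x\,d|\nu_t|\le2E$. Both solutions have $D=E$, and $B_\psi$ is symmetric. So \eqref{Q} gives
\begin{equation}\label{diff}
\frac d{dt}\la\nu_t,\psi\ra=\iint B_\psi(x,y)\,\nu_t(dx)\,\sigma_t(dy)-8E\la\nu_t,x\psi\ra.
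\end{equation}
Fix $\psi_T\in C^1_c((0,\infty))$ with $|x\psi_T|\le1$. Take $R$ so large that $\psi_T$ is supported in $[0,R]$, and take $\eta>0$.

{\bf Step 1: The dual problem.} Let $X$ be the Banach space of $\psi\in C^1([0,\infty))$ that vanish at $0$ and on $[4R,\infty)$, with norm $\|\psi'\|_\infty$. The measure $\tilde\sigma_t=(1-\zeta_\eta)\zeta_R\,\sigma_t$ is finite, supported in $[\eta,2R]$, and weakly continuous in $t$. Define
\[
\cM_t\psi(x)=\zeta_{2R}(x)\Big[\int B_\psi(x,y)\,\tilde\sigma_t(dy)-8Ex\psi(x)\Big].
\]
Because of the factors $(x-y)^2$ in \eqref{B}, both $B_\psi$ and $\partial_xB_\psi$ are continuous. Also $B_\psi(0,y)=0$. Hence $\cM_t$ is a bounded, strongly continuous family of operators on $X$. The backward problem
\[
-\partial_t\psi=\cM_t\psi,\qquad\psi(T)=\psi_T,
\]
therefore has a solution $\psi\in C^1([0,T];X)$.

We will twice use the following elementary fact, for $v\in C^1([0,T];C([0,4R]))$. Suppose that $-\operatorname{sgn}(v)\,\partial_tv\le c\|v(t)\|_\infty$ wherever $|v(t,\cdot)|$ attains a nonzero maximum. Then $\|v(t)\|_\infty\le e^{c(T-t)}\|v(T)\|_\infty$. By linearity of $\cM_t$, it suffices to check points where $v>0$.

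{\bf Step 2: A maximum principle.} Let $u=x\psi$, and suppose that $u(x)=U=\|u\|_\infty>0$. Then
\[
xB_\psi=x(x+y)\,u(x+y)+x|x-y|\,u(|x-y|)-\frac{2x(x-y)^2}{x\vee y}\,u(x\vee y).
\]
For $y\le x$ this is at most $U[2x^2-2(x-y)^2]\le4xyU$. For $y>x$ it is at most $U[2xy+2x(y-x)^2/y]\le4xyU$. Consequently
\[
x\cM_t\psi(x)\le\zeta_{2R}(x)\,[4xU\cdot2E-8ExU]=0.
\]
Hence $|x\psi(t,x)|\le1$ for all $t$ and $x$.

{\bf Step 3: A Lipschitz bound independent of $\eta$.} Suppose that $\psi'(x)=N=\|\psi'\|_\infty>0$, so that $x\le4R$. For $y<x$,
\begin{align*}
\partial_xB_\psi={}&(x+y)^2\psi'(x+y)+(x-y)^2\psi'(x-y)-2(x-y)^2\psi'(x)\\
&+2(x+y)[\psi(x+y)-\psi(x)]+2(x-y)[\psi(x-y)-\psi(x)]+4y\psi(x).
\end{align*}
The first line is at most $4xyN$, and the second is at most $8xyN$. For $x\le y\le2R$, every term of $\partial_xB_\psi$ is $O(y^2N)$. So $\partial_xB_\psi\le CRyN$ on the support of $\tilde\sigma_t$.

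Since $\|\psi\|_*\le8RN$, Lemma~\ref{lem:bdd} shows that the terms of $(\cM_t\psi)'$ containing $\zeta_{2R}'$ are $O(REN)$. The same is true of $8E(x\psi)'$. Thus $(\cM_t\psi)'(x)\le CREN$, and
\[
\|\partial_x\psi(t)\|_\infty\le e^{CRET}\|\psi_T'\|_\infty.
\]
By Lemma~\ref{lem:bdd}, it follows that $|B_{\psi(t)}|\le C'xy$, with $C'$ independent of $\eta$.

{\bf Step 4: Conclusion.} We test \eqref{diff} with $\zeta_R\psi(t)$, as Lemma~\ref{lem:ext} allows. Since $\zeta_R\zeta_{2R}=\zeta_R$,
\begin{align*}
\frac d{dt}\la\nu_t,\zeta_R\psi\ra={}&\iint\big[B_{\zeta_R\psi}-\zeta_R(x)\zeta_R(y)B_\psi\big]\,\nu_t(dx)\,\sigma_t(dy)\\
&+\iint\zeta_R(x)\zeta_R(y)\zeta_\eta(y)\,B_\psi\,\nu_t(dx)\,\sigma_t(dy).
\end{align*}
The bracket is symmetric, so to estimate it we may assume $y\le x$. Each of $\zeta_R(x+y)$, $\zeta_R(x-y)$ and $\zeta_R(x)$ differs from $\zeta_R(x)\zeta_R(y)$ by at most $4y/R$. By Step 2, the moduli of the three terms in \eqref{B} add up to at most $4x$. So the bracket is at most $16xy/R$ in modulus, and the first integral is at most $64E^2/R$.

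By Step 3, the second integral is at most $2EC'\int_{(0,2\eta]}y\,d\sigma_t$ in modulus. Its time integral tends to $0$ with $\eta$. Using Step 2 at $t=0$, we obtain
\[
|\la\nu_T,\psi_T\ra|\le\int x^{-1}d|\nu_0|+\frac{64E^2T}R.
\]
Let $R\to\infty$ and take the supremum over $\psi_T$.
\end{proof}

\subsection{Upper and lower bounds for the energy}
From here on, $\mu_0$ is concentrated on $(0,\infty)$, $E>0$, and $\mu_t$ is any weak solution. We set
\[
W(t,\lambda)=\int_{(0,\infty)}w_\lambda\,d\mu_t.
\]

\begin{proposition}\label{prop:bounds}
For $0\le s\le t$ and $\ell>0$,
\begin{equation}\label{lower}
W(t,\ell)\ge\int_{(0,\infty)}e^{-8(A(t)-A(s))x}\,w_\ell(x)\,\mu_s(dx).
\end{equation}
If $s=t$ or $\vartheta=1$, then also
\begin{equation}\label{upper}
\int_{(0,\infty)}\pi_{\frac23(A(t)-A(s))}\,d\mu_s\le2\,\Pi\big(\tfrac23A(t)\big).
\end{equation}
In particular \eqref{twosided} holds, $\cE(t)>0$ for all $t$, and $\cE(t)\to0$.
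\end{proposition}

\begin{proof}
For $\lambda>0$, let $\psi(u,x)=x^2\exp(-[\lambda+8A(t)-8A(u)]x)$. Then $\partial_u\psi=8Dx\psi$. By \eqref{Q} and Lemma~\ref{lem:test}(d), $\la n_u,\psi(u)\ra$ is nondecreasing on $[0,t]$. Comparing $u=s$ with $u=t$ and integrating over $\lambda\in(0,\ell)$ gives \eqref{lower}.

For \eqref{upper}, let $\eps>0$, $\lambda(u)=\eps+\frac23(A(t)-A(u))$ and $r(u)=1/\lambda(u)$. Put
\[
P(u)=\int_{(0,\infty)}\pi_{\lambda(u)}\,d\mu_u,\qquad I(u)=\int_{[r(u),\infty)}x\,\pi_{\lambda(u)}\,d\mu_u.
\]
Since $\mu_u((0,r))\le P$, Lemma~\ref{lem:test}(e) gives
\[
\cQ_u(x\pi_\lambda)\le-\big(4\mu_u([r,\infty))+8\vartheta G\big)I\le-4(D-P)I.
\]
The right derivative of $\pi_{\lambda(u)}(x)$ is $2Dr\,\pi_\lambda\one_{x>r}$, which is at most $2Dx\,\pi_\lambda\one_{x\ge r}$. Hence
\[
P'\le-2(D-2P)I.
\]
The function $D$ is nonincreasing. If $2P(0)<D(t)$, a continuity argument therefore shows that $P$ is nonincreasing on $[0,t]$. If $2P(0)\ge D(t)$, and $s=t$ or $\vartheta=1$, then $P(s)\le\cE(s)\le D(t)\le2P(0)$. In both cases $P(s)\le2P(0)$, and \eqref{upper} follows as $\eps\to0$.

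To get \eqref{twosided}, take $s=0$ and $\ell\to\infty$ in \eqref{lower}, and take $s=t$ in \eqref{upper}. The lower bound shows that $\cE>0$. If $\cE$ did not tend to $0$, then $A(t)\to\infty$, and the upper bound would give a contradiction.
\end{proof}

\subsection{Continuity of the energy at $\{\infty\}$}

\begin{proposition}\label{prop:cont}
The function $\cE$ is continuous.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mono}, we only need to exclude that $\delta=\cE(T-)-\cE(T)>0$ for some $T>0$. Fix $\ell>0$. The difference $\cE(t)-W(t,\ell)$ is continuous in $t$, so $\liminf_{t\uparrow T}W(t,\ell)\ge\delta$.

Put $L=E/\delta^2$. By \eqref{tail}, for each small $s$ there is $t_s\in[T-s,T)$ with $\mu_{t_s}([L/s,\infty))\le\delta/2$. Since $D\le E$, inequality \eqref{lower} gives
\[
W(T,\ell)\ge e^{-8EL}\big(W(t_s,\ell)-\delta/2\big).
\]
Letting $s\to0$, we find that $W(T,\ell)\ge e^{-8EL}\delta/2$ for every $\ell>0$. This is impossible, because $W(T,\ell)\to0$ as $\ell\to0$.
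\end{proof}

\subsection{The onset of the cascade}

\begin{lemma}\label{lem:m}
Let $s<t$.
\begin{itemize}
\item[(a)] If $m(s)<\infty$, then $m(t)\le m(s)\exp(10\int_s^tm)$. If also $10m(s)(t-s)<1$, then $m(t)\le m(s)/(1-10m(s)(t-s))$.
\item[(b)] If $\cE$ is constant on $[s,t]$, then $m(s)\le1/(8(t-s))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:test}(b), $m_R=\la n_u,(x\wedge R)^2\ra$ satisfies $m_R'\le10m_R^2\le10m\,m_R$. Integrate, and let $R\to\infty$.

(b) Let $\tau=t-s$, $\ell>0$ and $\lambda(u)=\ell(t-u)/\tau$. By Lemma~\ref{lem:test}(c), with $W=W(u,\lambda(u))$,
\[
\frac d{du}\la n_u,w_{\lambda(u)}\ra\le-4W^2-\frac\ell\tau(\cE-W)\le\frac{\ell^2}{16\tau^2}-\frac{\ell\cE}\tau.
\]
Since $w_0=0$, integration over $[s,t]$ gives $\la n_s,e^{-\ell x}-1+\ell x\ra\le\ell^2/(16\tau)$. Divide by $\ell^2$, let $\ell\to0$, and apply Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop:onset}
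The time $T_*=\sup\{t:G(t)=0\}$ is finite and satisfies Theorem~\ref{thm:cascade}(ii). Moreover, $T_*$ and $(\mu_t)_{t\le T_*}$ depend only on $\mu_0$.
\end{proposition}

\begin{proof}
Since $m(0)>0$, Lemma~\ref{lem:m}(b) shows that $T_*<\infty$. It also gives the upper bound for $T_*-t$. By continuity, $G=0$ on $[0,T_*]$.

Let $t\le T_*$ with $m(t)<\infty$. By Lemma~\ref{lem:m}(a), $m$ is locally bounded on $[t,t+1/(10m(t)))$. On this interval Lemma~\ref{lem:mono} gives $G(u)=8\vartheta\int_t^uGm$, so $G=0$ there. This proves the lower bound. In particular, $m(T_*)=\infty$, while $m<\infty$ on $[0,T_*)$.

On $[0,T_*]$ there is no energy at infinity, so any solution is an active solution on that interval. By Proposition~\ref{prop:contr}, it coincides there with the unique active solution. Hence $T_*$ is the first time at which the active solution has $m=\infty$.
\end{proof}

\subsection{The solution after the onset}

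\begin{proposition}\label{prop:active}
Let $\vartheta=1$. On $(T_*,\infty)$, the function $m$ is locally bounded, $G$ is strictly increasing, and
\begin{equation}\label{mint}
G(t)=E\exp\Big(-8\int_t^\infty m\Big),\qquad\int_t^\infty m\le\frac{\cE(t)}{8G(t)}.
\end{equation}
\end{proposition}

\begin{proof}
For $t>T_*$ we have $G(t)>0$, so \eqref{tail} gives the inequality in \eqref{mint}. In particular, $m$ is finite almost everywhere on $(T_*,\infty)$. By Lemma~\ref{lem:m}(a), it is locally bounded there. Lemma~\ref{lem:mono} now gives $G'=8Gm$. Finally, $m>0$ and $G(t)\to E$ by Proposition~\ref{prop:bounds}.
\end{proof}

For inert solutions we show instead that finiteness of $m$ propagates backward in time.

\begin{lemma}\label{lem:back}
Let $\vartheta=0$, $t_0>0$ and $m(t_0)<\infty$. Then $\cE$ is constant on a left neighborhood of $t_0$.
\end{lemma}

\begin{proof}
Write $M=m(t_0)$, $\delta(s)=\cE(t_0-s)-\cE(t_0)$ and $\widetilde W(s,\lambda)=W(t_0-s,\lambda)$. The function $\delta$ is continuous and nondecreasing. Suppose that $\delta(s)>0$ for all $s>0$, and put
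\[
a(s)=\int_0^s\delta,\qquad b(s)=\int_0^s\delta^2.
\]
By the Cauchy--Schwarz inequality, $a^2\le sb$.

{\bf Step 1: Two integral inequalities.} Let
\[
V(t,\lambda)=\int_0^\lambda W(t,\ell)\,d\ell=\lambda\cE(t)-\la n_t,w_\lambda\ra.
\]
Since $W$ is increasing and concave in $\lambda$, we have $\lambda W/2\le V\le\lambda W$. Also $0\le V(t_0,\lambda)\le M\lambda^2/2$. By Lemma~\ref{lem:test}(c), the quantity $\lambda\delta(s)-V(t_0-s,\lambda)+V(t_0,\lambda)$ lies between $4$ and $5$ times $\int_0^s\widetilde W(u,\lambda)^2du$. Therefore
\begin{gather}
\tfrac12\lambda\widetilde W(s,\lambda)+4\int_0^s\widetilde W(u,\lambda)^2du\le\lambda\delta(s)+\tfrac12M\lambda^2,\label{S1}\\
\lambda\delta(s)\le\lambda\widetilde W(s,\lambda)+5\int_0^s\widetilde W(u,\lambda)^2du.\label{S2}
\end{gather}
In particular, $\widetilde W(s,\lambda)\le2\delta(s)+M\lambda$.

{\bf Step 2: A bound on the truncated moment.} Let $Y(s,\lambda)=\la n_{t_0-s},x^2e^{-\lambda x}\ra$. Let $\lambda(s)$ solve $\lambda'=64(2\delta+M\lambda)$ with $\lambda(0)>0$. Then $\lambda'\ge64\widetilde W(s,\lambda(s))$. By Lemma~\ref{lem:test}(d), $Y(s,\lambda(s))$ is nonincreasing in $s$, so it is at most $M$. Moreover, $\lambda(s)\le e^{64Ms}(\lambda(0)+128a(s))$. Taking $\lambda(0)$ small, we conclude that for all small $s$,
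\begin{equation}\label{S3}
Y(s,\lambda)\le M\qquad\text{whenever }\lambda\ge200\,a(s).
\end{equation}

{\bf Step 3: A contradiction.} Fix a small $s$, and let $\lambda=200a(s)$ and $u\le s$. Apply \eqref{S2} at $u$, using $\widetilde W^2\le8\delta^2+2M^2\lambda^2$ and $b(u)\le a(s)\delta(u)$. This gives
\[
\tfrac45\,\delta(u)\le\widetilde W(u,\lambda)+10M^2s\lambda.
\]
Let $\eps=1/3600$. By separating $z\le1/\eps$ and $z>1/\eps$, one checks that
\[
1-e^{-z}\le2(1-e^{-\eps z})+e^{1/\eps}ze^{-z}\qquad(z\ge0).
\]
With \eqref{S3}, this yields $\widetilde W(u,\lambda)\le2\widetilde W(u,\eps\lambda)+e^{1/\eps}M\lambda$. Hence
\[
\delta(u)\le3\widetilde W(u,\eps\lambda)+Ca(s),
\]
with $C$ independent of $s$ and $u$. Square, integrate over $u\in[0,s]$, and apply \eqref{S1} with $\eps\lambda$ in place of $\lambda$. At the point $s$ we obtain
\[
b\le900\,\eps\,a\delta+C'a^2\le\tfrac14a\delta+C'sb.
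\]
So $2b\le a\delta$ for all small $s$. Then $(b/a^2)'=\delta(a\delta-2b)/a^3\ge0$, and $b/a^2$ is bounded as $s\to0$. This contradicts $b/a^2\ge1/s$.
\end{proof}

\begin{proposition}\label{prop:inert}
Let $\vartheta=0$. Then $m=\infty$ on $[T_*,\infty)$, and $G$ is strictly increasing there.
\end{proposition}

\begin{proof}
We know that $m(T_*)=\infty$. Suppose that $m(t_0)<\infty$ for some $t_0>T_*$, and let $t_1$ be the first time at which $\cE(t_1)=\cE(t_0)$. Then $t_1>0$, because $\cE(t_0)<E$. Also $t_1<t_0$, by Lemma~\ref{lem:back}. Lemma~\ref{lem:m}(b) gives $m(t_1)<\infty$, and Lemma~\ref{lem:back} then contradicts the minimality of $t_1$. Hence $m=\infty$ on $[T_*,\infty)$. By Lemma~\ref{lem:m}(b), $\cE$ is constant on no subinterval of $[T_*,\infty)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:cascade} and~\ref{thm:wp}}
Theorem~\ref{thm:cascade} is the combination of Propositions~\ref{prop:exist}, \ref{prop:bounds}, \ref{prop:cont}, \ref{prop:onset}, \ref{prop:active} and \ref{prop:inert}.

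For Theorem~\ref{thm:wp}, Proposition~\ref{prop:contr}, applied from any initial time, gives (i). It also shows that two active solutions with the same data agree on $(0,\infty)$. By Lemma~\ref{lem:ext}, they then agree at $0$ and at $\infty$. Existence and (ii) follow from Proposition~\ref{prop:exist}. If $\mu^k_0\to\mu_0$ weakly$^*$, the argument in Step 2 of that proposition shows that the corresponding solutions are precompact, and that every limit is an active solution with data $\mu_0$. Uniqueness gives convergence of the whole sequence.\qed

\subsection{Proof of Theorem~\ref{thm:asym} and Corollary~\ref{cor:rates}}
Let $\vartheta=1$, $t>T_*$ and $\lambda(s)=8E(t-s)$. Testing with $xe^{-(\lambda(s)+\eps)x}$ and letting $\eps\to0$ gives the identity
\begin{equation}\label{duhamel}
\cE(t)-\cL(8Et)=\int_0^t\iint_{(0,\infty)^2}k_{\lambda(s)}\,d\mu_s\,d\mu_s\,ds.
\end{equation}
The limit is justified by dominated convergence. Indeed, Lemma~\ref{lem:test}(f) bounds the kernel by $C\min\{x\vee y,1/\lambda(s)\}$, and $m$ is bounded near $t$. In what follows we take $y\le x$ by symmetry, and constants may depend on $\mu_0$.

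\begin{proof}[Proof of Theorem~\ref{thm:asym}(i)]
We have $\Pi(ct)\asymp\Pi(t)$ for fixed $c>0$, and $\Pi(t)\gtrsim t^{-3}$ for $t\ge1$. By \eqref{upper},
\[
\int_{(0,\infty)}\pi_{\lambda(s)}\,d\mu_s\le C\,\Pi(t)\qquad(0\le s\le t).
\]
Also $k_\lambda\le Cx\,\pi_\lambda(y)$. Fix $T_0>T_*$ and $\rho>0$, and split \eqref{duhamel} into three parts.

The part $s\ge T_0$ is at most $C\Pi(t)\int_{T_0}^\infty m$. The part $s\le T_0$, $x\le\rho$ is at most $C\rho\,T_0\Pi(t)$. On the part $s\le T_0$, $x>\rho$, the function $t^3k_{\lambda(s)}$ is bounded for $t\ge2T_0$, and it tends to $0$ pointwise by \eqref{k}. This part is therefore $o(t^{-3})$.

Divide by $\Pi(t)$. Let $t\to\infty$, then $\rho\to0$, and then $T_0\to\infty$, using \eqref{mint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(ii)]
By Theorem~\ref{thm:wp}(ii), $n_s$ has a density $n_s(x)\le\Theta x$. Hence $\|n_s\|_{L^2}^2\le\Theta\cE(s)$. The bound on $f_0$ gives $\Pi(\lambda)=O(\lambda^{-3}\log\lambda)$, so $\cE(s)=O(s^{-3}\log s)$ by \eqref{twosided}. Thus $\kappa=\int_0^\infty\|n_s\|_{L^2}^2\,ds$ is finite. It is positive because $\cE>0$.

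Using $k_\lambda\le Cx$ and \eqref{mint}, the part $s\ge t/2$ of \eqref{duhamel} is at most
\[
C\,\cE(t/2)\int_{t/2}^\infty m\le C\,\cE(t/2)^2=o(t^{-4}).
\]
For $s\le t/2$ we have $\lambda(s)\ge4Et$. The error term in \eqref{k} contributes at most
\[
C\Theta^2\int_0^{t/2}\!\!\int_0^\infty x^6e^{-\lambda(s)x/4}\,dx\,ds=O(t^{-6}).
\]
After the substitution $v=\lambda(s)(x-y)$, the main term in \eqref{k} contributes
\[
2\int_0^{t/2}\lambda(s)^{-4}\int_0^\infty v^3e^{-v}\,c_s\big(v/\lambda(s)\big)\,dv\,ds,\qquad c_s(z)=\int_z^\infty n_s(y)\,n_s(y+z)\,dy.
\]
We have $c_s(z)\le\|n_s\|_{L^2}^2$, and $c_s(z)\to\|n_s\|_{L^2}^2$ as $z\to0$. By dominated convergence, this contribution equals $(12\kappa+o(1))(8Et)^{-4}$. Finally, if $f_0$ is continuous at $0$, then $\lambda^4\cL(\lambda)\to6f_0(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(iii)]
Choose $z_j\downarrow0$ in $(0,1)$ with $\omega(1/z_j)\le4^{-j}$, and let
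\[
\mu_0=\delta_1+\sum_{j\ge1}2^{-j}\delta_{1+z_j}.
\]
Letting $R\to0$ in the monotonicity of $R^{-1}\la n_s,x\wedge R\ra$ shows that $n_s((0,\infty))\le2$. If $0\le\psi\in\cV$ is supported in $[0,3]$, then $B_\psi\ge-18(\psi(x)+\psi(y))$. So $\cQ_s(\psi)\ge-C\la n_s,\psi\ra$, and $\mu_s\ge e^{-C}\mu_0$ for $s\le1$.

Take $t=1/z_j$ with $j$ large. By \eqref{k}, $k_{\lambda(s)}(1+z_j,1)\ge ct^{-3}$ for $s\le1$. Since $k_\lambda\ge0$, identity \eqref{duhamel} gives $\cE(t)\ge c'2^{-j}t^{-3}$. Hence $t^3\cE(t)/\omega(t)\ge c'2^j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
(i) Integration by parts gives $\cL(\lambda)\sim c\,\Gamma(a+1)\lambda^{-a}$, and
\[
\Pi(\lambda)=3\int_1^\infty\mu_0((0,v/\lambda])\,v^{-4}\,dv\asymp\lambda^{-a}.
\]
The active case follows from Theorem~\ref{thm:asym}(i). In the inert case $A'=\cE$, and the lower bound in \eqref{twosided} forces $A\to\infty$. Then \eqref{twosided} gives $A'\asymp A^{-a}$. So $A\asymp t^{1/(1+a)}$ and $\cE\asymp t^{-a/(1+a)}$.

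(ii) We have $\Pi(\lambda)\le\lambda^{-b}\int x^{-b}d\mu_0$, and $\cL(\lambda)=o(\lambda^{-b})$ by dominated convergence. The active case follows from Theorem~\ref{thm:asym}(i). In the inert case $A(t)\ge t\cE(t)$, so \eqref{twosided} gives $\cE(t)^{1+b}\le Ct^{-b}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Con} C. Connaughton, Numerical solutions of the isotropic 3-wave kinetic equation, \emph{Physica D} 238 (2009), 2282--2297.

\bibitem{CN} C. Connaughton and A. C. Newell, Dynamical scaling and the finite-capacity anomaly in three-wave turbulence, \emph{Phys. Rev. E} 81 (2010), 036303.

\bibitem{DIP} Y. Deng, A. D. Ionescu and F. Pusateri, Local well-posedness of wave kinetic equations associated with water waves, arXiv:2610.28549.

\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame, Gelation in coagulation and fragmentation models, \emph{Comm. Math. Phys.} 231 (2002), 157--188.

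\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, On the theory of weak turbulence for the nonlinear Schr\"odinger equation, \emph{Mem. Amer. Math. Soc.} 238 (2015).

\bibitem{FL} N. Fournier and Ph. Lauren\c cot, Marcus--Lushnikov processes, Smoluchowski's and Flory's models, \emph{Stochastic Process. Appl.} 119 (2009), 167--189.

\bibitem{HST} Nguyen Gia Hien, G. Staffilani and M.-B. Tran, Global time-analytic strong solutions for a class of 3-wave kinetic equations, arXiv:2607.06836.

\bibitem{KV} A. H. M. Kierkels and J. J. L. Vel\'azquez, On the transfer of energy towards infinity in the theory of weak turbulence for the nonlinear Schr\"odinger equation, \emph{J. Stat. Phys.} 159 (2015), 668--712.

\bibitem{Lu} X. Lu, The Boltzmann equation for Bose--Einstein particles: condensation in finite time, \emph{J. Stat. Phys.} 150 (2013), 1138--1176.

\bibitem{MP} G. Menon and R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, \emph{Comm. Pure Appl. Math.} 57 (2004), 1197--1232.

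\bibitem{Naz} S. Nazarenko, \emph{Wave Turbulence}, Lecture Notes in Physics 825, Springer, 2011.

\bibitem{NT} T. T. Nguyen and M.-B. Tran, On the kinetic equation in Zakharov's wave turbulence theory for capillary waves, arXiv:1702.03892.

\bibitem{NZ} R. Normand and L. Zambotti, Uniqueness of post-gelation solutions of a class of coagulation equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 189--215.

\bibitem{Nor} J. R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, \emph{Ann. Appl. Probab.} 9 (1999), 78--109.

\bibitem{ST} A. Soffer and M.-B. Tran, On the energy cascade of 3-wave kinetic equations: beyond Kolmogorov--Zakharov solutions, \emph{Comm. Math. Phys.} 376 (2020), 2229--2276; arXiv:1811.06951.

\bibitem{StT1} G. Staffilani and M.-B. Tran, Finite time energy cascade for mixed 3- and 4-wave kinetic equations, arXiv:2512.19531.

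\bibitem{StT2} G. Staffilani and M.-B. Tran, Entropy structures and long-time relaxation for 3-wave kinetic equations, arXiv:2605.10788.

\bibitem{TW} M.-B. Tran and B. Wang, Analysis of a numerical scheme for 3-wave kinetic equations, arXiv:2602.00264.

\bibitem{WT1} S. Walton and M.-B. Tran, A numerical scheme for wave turbulence: 3-wave kinetic equations, arXiv:2110.10124.

\bibitem{WT2} S. Walton and M.-B. Tran, Numerical schemes for 3-wave kinetic equations: a complete treatment of the collision operator, arXiv:2402.17481.

\bibitem{Wang} J. Wang, Local existence of strong solutions to the capillary wave kinetic equation, arXiv:2607.04263.

\bibitem{ZLF} V. E. Zakharov, V. S. L'vov and G. Falkovich, \emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}, Springer, 1992.

\end{thebibliography}

\end{document}
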